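\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\begin{document}
\title{Completeness theorems for the simplest equation method beyond travelling waves.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction.}

Most nonlinear evolution equations met in applications are not integrable, and only a few of their solutions are known in closed form. It is natural to ask whether such a list can be extended, and why it is so short.

Integrable equations are treated by inverse scattering or by Hirota's method. For the others one uses truncated Painlev\'e expansions \cite{WTC}, invariant subspaces \cite{GS,Ma}, or the simplest equation method \cite{K05}. Efimova \cite{Ef} adapted the last method to solutions that are not travelling waves. She applied it to a Korteweg--de Vries equation with cubic source and to the Kudryashov--Sinelshchikov equation. Equations of the latter type were later studied by nonclassical symmetries \cite{KS14} and invariant subspaces \cite{Li}. These approaches fix the form or the order of an auxiliary equation in advance, so they do not show what has been missed.

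For travelling waves there is a completeness theory. Eremenko \cite{Er} considered autonomous algebraic ODEs with one term of top degree and finitely many Laurent series at a pole. He proved that their meromorphic solutions are elliptic or degenerate elliptic. These can then be found by the subequation method of Musette and Conte \cite{MC}; see the survey \cite{CMNW}. That argument does not apply to a PDE, whose Laurent series contain arbitrary functions.

In section 1 we prove a counterpart for a class of evolution PDEs. If no branch passes the Painlev\'e test with the full number of arbitrary functions, then \emph{all} meromorphic solutions satisfy one ODE in $x$, which is computed by linear algebra. Hence, in this class, the existence of $N$-soliton solutions for all $N$ forces a branch to pass the test. In section 2 we show that the parameter restriction of \cite{Ef} for the equation with cubic source is necessary among all meromorphic solutions. In section 3 we find all non-travelling solutions of the Kudryashov--Sinelshchikov equation that are polynomial in solutions of linear simplest equations, for any degree, order and parameters. The list has six families, one of which is that of \cite{Ef}. It includes solutions with elliptic dependence on time.

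\section{Computing a simplest equation for all meromorphic solutions.}

Write $u^{(j)}=\partial_x^ju$ and consider
\begin{equation}\label{pde}
u_t=c\,u^{(d)}+b\,u^{n-1}Lu+F(u,\dots,u^{(d-1)}),\qquad bc\ne0,\quad d,n\ge2 .
\end{equation}
Here $L=1$ or $L=\partial_x-k$, and $e\in\{0,1\}$ is the order of $L$. Put $p=(d-e)/(n-1)$ and give $u^{(j)}$ the weight $p+j$. We assume that $F$ is a polynomial with constant coefficients, of degree at most $n-1$ and weight at most $p+d$. The class contains the Fisher, Burgers--Huxley, KdV--Burgers, Kuramoto--Sivashinsky and Kawahara equations.

A \emph{meromorphic solution} is one that is meromorphic on $\C\times\Omega$ for some domain $\Omega$ of the $t$-plane. No growth condition is imposed. Its \emph{poles} are the components of the polar set other than lines $t=\mathrm{const}$. Outside a countable set of points, a pole is locally a curve $y=x-\xi(t)=0$ along which the order is constant.

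\textit{Step 1. Find the branches.} At a pole of order $p'$, a monomial of degree $g$ and weight $W$ has order $W+(p'-p)g$. If $p'>p$, then $u^{n-1}u^{(e)}$ is the only dominant term. If $p'<p$, then $u^{(d)}$ is. Hence $p'=p$ and
\begin{equation}\label{ser}
u=\sum_{j\ge0}u_j(t)\,y^{j-p},
\end{equation}
where $u_0$ is a nonzero root of a fixed polynomial of degree $n$. Each such root is a \emph{branch}. If $p$ is not an integer, there are no branches.

\textit{Step 2. Find the free functions and the conditions} \cite{WTC}. Substitution gives $R(j)u_j=G_j$, where $G_j$ is a polynomial in $\xi'$, $u_1,\dots,u_{j-1}$ and $u_{j-d}'$. The polynomial $R$ has degree $d$, and $R(-1)=0$. The \emph{free functions} $\varphi_i$ are $\xi'$ and those $u_j$, $j>0$, for which $R(j)=0$. There are at most $d$ of them.

Give $\xi'$, $u_j$ and $\partial_t$ the weights $d-1$, $j$ and $d$. By induction, $u_j$ is a differential polynomial in the $\varphi_i$ of weight at most $j$. At the positive integer roots of $R$ we get \emph{conditions} $G_j[\varphi]=0$. A branch is \emph{principal} if it has $d$ free functions and all its conditions are identities.

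\textit{Step 3. Solve a linear system.} Put $w=Lu$ and give $w^{(j)}$ the weight $p+e+j$. Take a polynomial $H[w]$ in $w,w_x,\dots$ of weight at most $W$, with undetermined constant coefficients. On each branch
\[
H[w]=\sum_{i\ge0}H_i[\varphi]\,y^{i-W},\qquad \operatorname{wt}H_i\le i .
\]
Let $I_W$ be the span of those products (monomial)$\cdot\,\partial_t^\nu G_j$, with $G_j$ a condition, that have weight at most $W$. Require $H_0,\dots,H_W\in I_W$ on every branch. This is a finite homogeneous linear system. Increase $W$ until it has a solution $H\neq0$.

\textit{Step 4. Use $H[Lu]=0$ as the simplest equation}, together with \eqref{pde}. For solutions without poles use $\Lambda u=0$, where
\[
\Lambda=\partial_x\quad(e=0),\qquad \Lambda=\partial_x\bigl(\partial_x+(n-2)k\bigr)L\quad(e=1).
\]

We say that a holomorphic family $u(x,t;\gamma_1,\dots,\gamma_N)$ has $N$ \emph{essential parameters} if the functions $\partial u/\partial\gamma_i$ of $(x,t)$ are linearly independent. The phases of an $N$-soliton solution are an example.

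\begin{theorem}\label{T1}
Suppose that \eqref{pde} has no principal branch. Then Step 3 terminates. Every meromorphic solution with poles satisfies $H[Lu]=0$, and every one without poles satisfies $\Lambda u=0$. If $l$ is the order of the ODE $H[Lu]\cdot\Lambda u=0$, then no family of meromorphic solutions has more than $l$ essential parameters.
\end{theorem}

For example, the Kuramoto--Sivashinsky equation has $R(j)$ proportional to $(j+1)(j-6)(j^2-13j+60)$, so the theorem applies to it. The KdV equation shows that the hypothesis cannot be dropped.

The proof rests on two lemmas. The first uses the symbolic notation of Gel'fand and Dikii \cite{GD}, and a study of leading monomials in the spirit of Levi \cite{Le}.

\begin{lemma}\label{L1}
If no branch is principal, Step 3 terminates.
\end{lemma}

\begin{proof}
Fix a branch. If it has fewer than $d$ free functions, add dummy functions $\varphi$ of weight 1 with the conditions $\varphi=0$. So we may assume that there are $d$ functions and a condition $G\not\equiv0$. If $G$ is constant, the branch imposes no equations. Assume it is not.

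List the variables $\varphi_i^{(\nu)}$ by increasing $\nu$. Order monomials by weight, then by degree. In case of a tie, the larger monomial is the one with the smaller exponent at the first variable where they differ. We claim that, for each $J$ and all large $\nu$, the leading monomial of $\partial_t^\nu G$ contains only derivatives of order at least $J$. By the choice of order, it suffices to find one such monomial of top weight and top degree.

In the part of $G$ of top weight and top degree $g$, take a nonzero component that is homogeneous in each $\varphi_i$. Represent it by a polynomial $\Gamma(\zeta_1,\dots,\zeta_g)$ under the rule $\prod\zeta_s^{\nu_s}\mapsto\prod\varphi_{i_s}^{(\nu_s)}$, with $\Gamma$ symmetric in the variables that belong to the same function. Then $\partial_t$ is multiplication by $\Sigma=\zeta_1+\dots+\zeta_g$. The claim is clear for $g=1$. For $g\ge2$, suppose that every monomial of $\Sigma^\nu\Gamma$ has an exponent below $J$. By the multinomial theorem, $|\Sigma^\nu\Gamma|=O(\nu^J(g-1)^\nu)$ on the torus $|\zeta_s|=1$. For large $\nu$ this fails at a point of the torus where $\Gamma\ne0$ and $|\Sigma|>g-1$. The claim follows.

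Thus, for any $K$, some $K$ derivatives of $G$ have pairwise coprime leading monomials. Let their weights be $n_1,\dots,n_K$. Let $a(W)$ count the monomials of weight at most $W$ divisible by none of them. These monomials span the quotient by $I_W$, so the branch imposes at most $(W+1)a(W)$ equations. By inclusion and exclusion,
\[
A(q)=\sum_Wa(W)q^W=\frac{\prod_{s=1}^K(1-q^{n_s})}{1-q}\prod_{i=1}^d\prod_{\nu\ge0}\frac1{1-q^{\operatorname{wt}\varphi_i+\nu d}} .
\]
Let $0<q<1$ and $P(q)=\prod_{j\ge1}(1-q^j)^{-1}$. Each inner product is at most $(1-q)^{-1}P(q^d)$, and $P(q^d)^d\le P(q)$. Also
\[
A'/A\le(d+1)\sum_{j\ge1}\frac{jq^{j-1}}{1-q^j}\le(d+1)(1-q)^{-3}.
\]
Therefore
\[
\sum_W(W+1)a(W)q^W=(qA)'\le C_K(1-q)^{K-d-4}P(q).
\]
The generating function of the number of unknowns is
\[
(1-q)^{-1}\prod_{j\ge p+e}(1-q^j)^{-1}\ge(1-q)^{p+e}P(q).
\]
Take $K>p+e+d+4$, sum over the branches and let $q\to1$. It follows that for some $W$ there are more unknowns than equations.
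\end{proof}

The second lemma does not depend on the Painlev\'e test. It uses Clunie's argument and an auxiliary function vanishing at the poles, both familiar for ODEs \cite{Ha,HW}. It also needs a version, local in $t$, of the lemma on the logarithmic derivative in several variables (cf.\ \cite{Vi}), which we derive.

\begin{lemma}\label{L2}
Let $u$ be a meromorphic solution of \eqref{pde}. If $u$ has no poles, then $\Lambda u=0$. If $u$ has poles, and a polynomial $h$ in $w=Lu$ and its partial derivatives is $O(y)$ at all of them, then $h\equiv0$.
\end{lemma}

\begin{proof}
Only finitely many functions occur below. Choose the origin and $\rho_0$ so that those which are not identically zero are finite and nonzero for $x=0$, $|t|\le\rho_0$. If $u$ has poles, arrange also that $u(\cdot,t)$ has a pole for these $t$. Let $m(r,f)$, $N(r,f)$, $T(r,f)$ be the Nevanlinna functions of $f(\cdot,t)$, averaged over the circle $|t|=\rho(r)=\rho_0(1-1/r)$. The elementary inequalities and the first main theorem survive averaging.

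Write $f=f_1/f_2$ with coprime holomorphic $f_1,f_2$. By Jensen's formula, $T(r,f)$ is, up to a constant, the mean of the plurisubharmonic function $\log\max(|f_1|,|f_2|)$ over the torus $|x|=r$, $|t|=\rho(r)$. So it increases with $r$. Up to $O(1)$, it also bounds the means over $|x|=r$ of the characteristic of $f(x,\cdot)$ at radius $\rho(r)$, and of $\log^+|1/f(x,0)|$.

In one variable, for $f(0)\neq0,\infty$ and $r<r'$, the quantity $m(r,f'/f)$ is at most an absolute constant times
\[
1+\log^+T(r',f)+\log^+\log^+\frac1{|f(0)|}+\log^+r'+\log^+\frac1r+\log^+\frac1{r'-r}
\]
(see \cite[Lemma 2.3]{Ha}). Apply this in either variable and average over the other, using concavity of the logarithm and $\rho(r')-\rho(r)=\rho_0(r'-r)/(rr')$. Borel's lemma \cite[Lemma 2.4]{Ha} then gives
\[
m(r,f_x/f)+m(r,f_t/f)=O(\log^+T(r,f)+\log r)
\]
outside a set of finite length. Let $S$ denote any quantity with this bound for $f=u$. As usual, it follows that $m(r,Du/u)=S$ for every partial derivative $D$, and $m(r,Dw/w)=S$ if $w\not\equiv0$.

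Where $|u|\le1$ we have $|w|\le|w/u|$. Where $|u|>1$, divide \eqref{pde} by $u^{n-1}$. This bounds $|w|$ by a polynomial in the quantities $|Du/u|$. Hence $m(r,w)=S$, and so $m(r,h)=S$. For almost all $t$ the function $h(\cdot,t)$ is entire. If $h\not\equiv0$, then
\[
N(r,u)\le pN(r,1/h)\le p\,m(r,h)+O(1)=S .
\]
Thus in both parts of the lemma we may assume $N(r,u)=S$. Then $w$ and its derivatives have characteristic $S$.

We claim that $T(r,u)=S$ or $\Lambda u=0$. This is clear for $e=0$. For $e=1$, substituting $u_x=ku+w$ turns \eqref{pde} into $u_t=\sum_{j<n}\Phi_ju^j$. The $\Phi_j$ are differential polynomials in $w$, and $\Phi_{n-1}=bw+\mathrm{const}$. The identity $u_{xt}=u_{tx}$ is then a polynomial equation for $u$, of degree at most $n-1$, whose coefficients have characteristic $S$. The coefficient of $u^{n-1}$ is $(\partial_x+(n-2)k)\Phi_{n-1}$. If it vanishes, then $\Lambda u=0$, and in particular $u$ has no poles. Otherwise $T(r,u)=S$.

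It remains to treat the case $T(r,u)=S$. Then $T(r,u)=O(\log r)$ along a sequence $r\to\infty$. By subharmonicity in $t$, the functions $u(\cdot,t)$ with $|t|<\rho_0/2$ are rational of bounded degree. So $u$ is rational in $x$ with coefficients meromorphic in $t$. Suppose that $u$ grows like $x^g$, $g\ge1$. The term $u^{n-1}Lu$ has degree $ng$, or $ng-1$ if $L=\partial_x$. All other terms have degree at most $(n-1)g$. So growth is possible only for $L=\partial_x$ and $g=1$. If $u$ has no poles, this gives $\Lambda u=0$. If it has poles, then $h(\cdot,t)$ is entire, bounded and has a zero, so $h\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The elements of $I_W$ vanish on the free functions of any solution. Hence $H[w]=O(y)$ at every pole, and the lemmas give all assertions except the last.

Given a family, take a nonzero polynomial in $u,\dots,u^{(l)}$ of least degree that vanishes on it. One of its partial derivatives does not vanish on the family. So, for generic $\gamma$, the functions $\partial u/\partial\gamma_i$ satisfy a nontrivial linear ODE in $x$ of order at most $l$. If $N>l$, a nontrivial combination of them vanishes on a generic line $t=t_0$. It also satisfies the linearization of \eqref{pde}, so all its $t$-derivatives vanish on that line. It is therefore zero, a contradiction.
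\end{proof}

\section{Meromorphic solutions of the Korteweg--de Vries type equation with cubic source.}

The first example of \cite{Ef} is
\begin{equation}\label{kdv}
u_t+u_{xxx}+3(uu_x)_x+3u^2u_x+p_1f(u)+p_4u_x+p_5u_{xx}+p_6uu_x=0,
\end{equation}
where $f(u)=u^3+p_2u^2+p_3u$ and $p_1\ne0$. (An additional term $u^3$ is printed in \cite{Ef}, but the coefficients found there correspond to \eqref{kdv}.) For $p_6=p_1+2p_5$ that paper gives the solutions
\begin{equation}\label{ef}
u=z_x/z,\qquad f(\partial_x)z=0,\qquad z_t=c_1z_{xx}+c_2z_x,
\end{equation}
with $c_1=p_1+p_2-p_5$ and $c_2=p_1p_2+p_3-p_4$.

A \emph{quasipolynomial} is a finite sum $\sum P_\lambda(x,t)e^{\lambda x}$ with constant exponents $\lambda\in\C$, where the $P_\lambda$ are polynomial in $x$ and analytic in $t$. These are the solutions of linear simplest equations in $x$, with constant coefficients and of any order.

\begin{theorem}\label{T2}
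(a) If $p_6\ne p_1+2p_5$, every meromorphic solution of \eqref{kdv} is a travelling wave or is independent of $x$.

(b) Let $p_6=p_1+2p_5$. Let a solution $u$ be a polynomial, with constant coefficients, in quotients $Z^{(j)}/Z$ formed from any number of quasipolynomials $Z$. Then $u$ is a travelling wave or has the form \eqref{ef}.
\end{theorem}

\begin{proof}
Equation \eqref{kdv} has the form \eqref{pde} with $d=n=3$, $p=1$ and $k=-p_1/3$. The terms $y^{-4},\dots,y^{-1}$ give $u_0\in\{1,2\}$ and
\begin{gather*}
2(u_0-1)(3u_1+p_5)+(p_6-2p_5)u_0=p_1u_0^2,\\
\xi'=3u_1^2+3u_0u_2+p_6u_1+p_4-p_1u_0(3u_1+p_2),\qquad f'(u_1)+3u_0u_2=0 .
\end{gather*}
So residue 1 requires $p_6=p_1+2p_5$. At all poles of residue 2, the quantities $u_1$, $u_2$ and $\xi'=s$ are the same constants. Hence $V=u_t+su_x$ is $O(y^2)$ there.

(a) If $u$ has poles, apply Lemma \ref{L2} to $h=w_t+sw_x=LV$. We get $V=g(t)e^{kx}$. Since $V$ vanishes at a pole, $V\equiv0$.

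If $u$ has no poles, Lemma \ref{L2} gives $u=a(t)+A(t)e^{kx}+B(t)e^{-kx}$. The coefficient of $e^{-3kx}$ gives $B=0$. If $A\ne0$, the coefficient of $e^{2kx}$ shows that $a$ is constant. That of $e^{kx}$ then shows that $A'/A$ is constant.

(b) Put $Y=u_{xx}+3uu_x+p_2u_x+f(u)$, so that $Y=f(\partial_x)z/z$ when $u=z_x/z$. Equation \eqref{kdv} becomes
\begin{equation}\label{burg}
u_t=\bigl(c_1(u_x+u^2)+c_2u\bigr)_x-Y_x-p_1Y .
\end{equation}
By the relations above, $Y$ is regular at poles of residue 1, and $Y=2c_1y^{-2}+O(1)$ at poles of residue 2.

Fix a generic $t$ and a ray on which one exponential dominates in each $Z$. Along this ray $u$ tends to a constant and its partial derivatives tend to zero. By \eqref{kdv} the constant is a root of $f$. So $Y$ and $Y_t+sY_x$ tend to zero. Both are polynomials in the quotients $Z^{(j)}/Z$, so their proximity functions are $O(\log r)$. Each of them therefore vanishes identically if it is entire.

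If $c_1=0$ or there is no pole of residue 2, then $Y=0$. Now \eqref{burg} gives \eqref{ef}, after multiplying $z$ by a function of $t$. Otherwise $Y_t+sY_x=0$, that is,
\[
V_{xx}+(3u+p_2)V_x+(3u_x+f'(u))V=0 .
\]
At a pole of residue 2 this equation has exponents $-2$ and $-3$. Since $V=O(y^2)$, we get $V\equiv0$.
\end{proof}

\section{Quasipolynomial solutions of the equation for waves in a bubbly liquid.}

The Kudryashov--Sinelshchikov equation \cite{KS10} is
\[
u_t+\alpha uu_x+u_{xxx}-(uu_{xx}+uu_x)_x-\beta u_xu_{xx}-\sigma u_{xx}=0 .
\]
It is not of the form \eqref{pde} and needs a separate argument. Put $u=1+v(x-\alpha t,t)$, $\mu=\sigma+1$, and write $x$ again for $x-\alpha t$. Then
\begin{equation}\label{ks}
v_t=\mu v_{xx}+\partial_xQ(v),\qquad Q(v)=vv_{xx}+vv_x+\tfrac\beta2v_x^2-\tfrac\alpha2v^2 .
\end{equation}
The linearization at a constant $a$ has the symbol $\omega(s)=as^3+(a+\mu)s^2-\alpha as$.

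\begin{theorem}\label{T3}
For any $\alpha,\beta,\mu$, a quasipolynomial solution of \eqref{ks} that is not a travelling wave belongs to one of the following families. Here $a$ is a constant.
\begin{itemize}
\item[I.] $v$ is a polynomial in $x$ of degree at most 1, or at most 2 if $\alpha=0$.

\item[II.] $\alpha=-\beta\lambda^2$ with $\lambda=-1/(1+\beta)$, and $v=a_0+a_1x+Ae^{\lambda x}$, where
\[
a_1'=-\alpha a_1^2,\qquad a_0'=a_1^2-\alpha a_0a_1,\qquad A'=\lambda^2(\mu-a_1)A .
\]

\item[III.] $v=a+z^n$, where $z_{xx}+z_x=\alpha z/(2n)$ and $(z^n)_t=\omega(\partial_x)z^n$. Either $n=1$, $\beta=0$, or $n=2$, $\beta=-1$, $a=\mu/2$.

\item[IV.] $\alpha=-4(1+\beta)\delta^2$ with $\delta=-1/(2\beta+3)$, and $v=a+c_1e^{\delta x}+c_2e^{2\delta x}$, where
\[
c_1'=\omega(\delta)c_1,\qquad c_2'=\omega(2\delta)c_2+\beta\delta^3c_1^2 .
\]

\item[V.] $\beta=-3$, $\alpha=15/16$, and
\[
v=-\tfrac25\mu+c\,e^{x/4}\bigl(1+ge^{x/4}+\tfrac34g^2e^{x/2}\bigr),\qquad c'=\tfrac\mu8c,\quad g'=\tfrac{13\mu}{80}g-\tfrac c8 .
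\]

\item[VI.] $\beta=-4/3$, $\alpha=12$, and
\[
v=a+X+\frac{\psi}{X}+\frac{k_1\psi-\psi'}{162X^2},\qquad X=Ce^{3x+9\mu t},
\]
where $k_1=18(a+\mu)$, $k_2=54\mu-108a$, and $\psi(t)$ satisfies
\[
\psi''-(k_1+k_2)\psi'+k_1k_2\psi+5832\,\psi^2=0 .
\]
\end{itemize}
Conversely, II--VI are solutions, and the spaces in I are invariant.
\end{theorem}

Family III consists of the non-travelling solutions of \cite{Ef}. Families I, II and IV lie in invariant subspaces of dimension at most three, and we claim no priority for them. Families V and VI appear to be new, although we have not compared them with every formula in \cite{KS14,Li}. The main assertion is that the list is complete.

For $\mu\ne0$, family V is given by $c=C_1e^{\mu t/8}$ and $g=C_2e^{13\mu t/80}+10c/(3\mu)$. In family VI the choice $a=4\mu/5$ gives $k_1=-k_2=162\mu/5$ and
\[
\psi=\frac1{972}\Bigl(\frac{k_1^2}{12}-\wp\bigl(t-t_0;\,k_1^4/12,\,g_3\bigr)\Bigr)
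\]
with arbitrary $t_0$ and $g_3$. For real $\mu\ne0$ this includes smooth real solutions that are periodic in time in a moving frame.

\begin{proof}
Put $\varepsilon=1+\beta/2$ and $B(f,g)=Q(f+g)-Q(f)-Q(g)$. Then
\[
B(e^{\lambda x},e^{\kappa x})=q(\lambda,\kappa)e^{(\lambda+\kappa)x},\qquad q=\lambda^2+\kappa^2+\beta\lambda\kappa+\lambda+\kappa-\alpha .
\]
The converse follows by substitution. For V, the coefficients $c_j$ of $e^{jx/4}$ must satisfy $4c_1c_3=3c_2^2$ and
\[
c_1'=\tfrac\mu8c_1,\qquad c_2'=\tfrac{23\mu}{80}c_2-\tfrac18c_1^2,\qquad c_3'=\tfrac{9\mu}{20}c_3-\tfrac3{16}c_1c_2 .
\]
For VI one uses $q(-6,-6)=q(-6,-3)=q(3,3)=0$, $q(-3,-3)=-12$ and $q(-6,3)=54$.

Now let $v=\sum P_\lambda e^{\lambda x}$ be a solution that is not a travelling wave. We work on an interval of $t$ where no leading coefficient vanishes. If $v$ is a polynomial in $x$, comparison of degrees gives I. Otherwise let $\Delta$ be the convex hull of $0$ and the exponents.

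\medskip\noindent\textit{1. Pure powers.}
Suppose that $n=1/\varepsilon$ is a positive integer and $v=a+z^n$, where $a$ is constant, $z_{xx}+z_x=\alpha z/(2n)$, and $z$ is not a single exponential. Then $Q(z^n)=0$, so $(z^n)_t=\omega(\partial_x)z^n$. The left side is a combination of $z^n$ and $(z^n)_x$ with coefficients depending on $t$. Hence $\omega$ agrees with an affine function at the $n+1$ exponents of $z^n$, counted with multiplicity. For $n\ge3$ this forces $\omega=0$, and $v$ is stationary. For $n=2$ the exponents are symmetric about $-1$, and the condition is $\omega''(-1)=0$, that is, $a=\mu/2$. So pure powers give III.

\medskip\noindent\textit{2. Expansion at a vertex.}
Let $\lambda\ne0$ be a vertex of $\Delta$. Choose a real linear functional $\ell$ that separates the exponents and $0$ and is largest at $\lambda$. The exponent $2\lambda$ gives $Q(P_\lambda e^{\lambda x})=0$. For $\phi=\lambda+\partial_xP_\lambda/P_\lambda$ this reads $\phi_x+\varepsilon\phi^2+\phi=\alpha/2$. Expansion at $x=\infty$ gives
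\begin{equation}\label{vert}
\varepsilon\lambda^2+\lambda=\alpha/2,\qquad \delta\cdot\deg P_\lambda=0,\qquad\text{where }\delta=1+2\varepsilon\lambda .
\end{equation}
So there are at most two nonzero vertices. Moreover $q(\lambda,\kappa)=(\kappa-\lambda)(\kappa-\lambda+\delta)$.

Let $\delta=0$. Then $\lambda$ is a double root, so $\Delta=[0,\lambda]$. The Riccati equation gives $P_\lambda=A$ or $P_\lambda=A(x-x_0)^{1/\varepsilon}$. If there were other nonzero exponents, the one $\kappa$ nearest to $\lambda$ would leave an uncancelled term at $\lambda+\kappa$. Since $q(\lambda,0)\ne0$, the degrees at the exponent $\lambda$ show that $P_0$ is independent of $x$, and hence of $t$. So $v$ is a travelling wave or a pure power.

From now on $\delta\ne0$ and $P_\lambda=A(t)$. Put
\[
\Psi=A\sum_{k\ge0}b_kC^ke^{(\lambda-k\delta)x},\qquad b_k=\frac1{k!}\prod_{0\le i<k}(1-i\varepsilon).
\]
If $n=1/\varepsilon$ is a positive integer and $C\neq0$, then $\Psi=Ae^{\lambda x}(1+\varepsilon Ce^{-\delta x})^n$ is a power $z^n$ as in part 1. We have
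\begin{equation}\label{qq}
q(\lambda-i\delta,\lambda-l\delta)=\delta^2\bigl[(i-l)^2-i-l+2\varepsilon il\bigr].
\end{equation}
The bracket times $b_ib_l$ equals $g_{i+1,l}-g_{i,l+1}$, where $g_{i,l}=il(l-i)b_ib_l$. So sums with $i+l$ fixed telescope. This gives $Q(\Psi)=0$ formally. For the sum $T$ of the terms with $k<K$ it gives
\begin{equation}\label{trunc}
Q(T)=-\delta^2A^2Kb_K\sum_{k<K}(K-k-1)(1-\varepsilon k)\,b_kC^{K+k}e^{(2\lambda-(K+k)\delta)x}.
\end{equation}

If $0<\ell(\kappa)<\ell(\lambda)$, then $Q(v)$ has no term with exponent $\lambda+\kappa$. This expresses $A(\partial_x+\kappa-\lambda)(\partial_x+\kappa-\lambda+\delta)P_\kappa$ through the $P_{\kappa'}$ with $\ell(\kappa)<\ell(\kappa')<\ell(\lambda)$. So the first exponent below $\lambda$ with $\ell>0$, if there is one, is $\lambda-\delta$. Its coefficient $AC(t)$ is independent of $x$, and the later coefficients are uniquely determined. Therefore \emph{the part of $v$ with $\ell>0$ is the part $T$ of $\Psi$ with $\ell>0$}. We put $C=0$ if it is a single term.

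At the exponent $\lambda$ we now see that $(\partial_x+\lambda)(\partial_x-\lambda)(\partial_x-\lambda+\delta)P_0$ is independent of $x$. So $P_0$ is independent of $x$, unless $\lambda=\delta$ and $\deg P_0=1$. If $\lambda=\delta$ is the only nonzero vertex, we get II. Two nonzero vertices have opposite values of $\delta$ and sum $-1/\varepsilon\ne0$, so they cannot both satisfy $\lambda=\delta$. In all remaining cases every $P_\kappa$ is thus independent of $x$. Then $P_0=a$ is constant, because the right side of \eqref{ks} is an $x$-derivative.

\medskip\noindent\textit{3. The point $0$ is a vertex of $\Delta$.}
Choose $\ell$ positive on all nonzero exponents. Then $v=a+T$, and $C\ne0$ since $v$ is not a travelling wave. Let $K\ge2$ be the first index with $\ell(\lambda-K\delta)\le0$. If $b_K=0$, then $v$ is a pure power. Otherwise \eqref{trunc} has a nonzero term at $2\lambda-K\delta$, where $\ell>0$. This must be an exponent of $T$, which forces $\lambda=K\delta$.

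Put $N=K$ and $m=Ab_NC^N$. The equations at the exponents $j\delta$, $1\le j\le N$, become
\begin{equation}\label{one}
m'/m-jC'/C=\omega(j\delta)-\delta^3Nm\,j(j-1)(1-\varepsilon N+\varepsilon j).
\end{equation}
A constant $m$ gives a travelling wave. Hence each term on the right is separately affine on $\{1,\dots,N\}$. The second has degree 2 or 3 in $j$, so $N\le3$. For $N=2$ we get IV. For $N=3$ the conditions are $\varepsilon=-1/2$ and $\omega''(2\delta)=0$. Then $\delta=1/4$ and $a=-2\mu/5$, which is V.

\medskip\noindent\textit{4. The point $0$ is not a vertex.}
Now $\Delta=[\tilde\lambda,\lambda]$, where we may take $|\lambda|>|\tilde\lambda|$, and $\delta=\varepsilon(\lambda-\tilde\lambda)$. Call the exponents on the side of $\lambda$ positive. If $C=0$, every negative exponent $\kappa$ satisfies $q(\lambda,\kappa)=0$. Then $\kappa=\tilde\lambda=\lambda-\delta$ and $\varepsilon=1$, so $v$ is a pure power.

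Let $C\ne0$ and measure exponents in units of $\delta$. The vertices are $N$ and $-M$, with $N>1$, $N>M>0$ and $n=N+M=1/\varepsilon$. By part 2, the positive exponents lie in $N+\mathbb Z$ and the negative ones in $-M+\mathbb Z$.

Suppose that $N\notin\mathbb Z$. The term $k=0$ of \eqref{trunc}, with $K=\lceil N\rceil$, is nonzero. It can cancel only against a product of a positive and a negative term, so $n\in\mathbb Z$. The exponents of $v-a$ and of $Q(v-a)$ then lie in different classes modulo $\mathbb Z$. Hence $\partial_xQ(v-a)=0$, the recursion of part 2 continues down to $-M$, and $v$ is a pure power.

Suppose that $N\in\mathbb Z$. Then $M\in\mathbb Z$, since otherwise the largest negative exponent $\kappa$ leaves an uncancelled term at $N+\kappa$. The pair $(N,M)=(2,1)$ gives $\varepsilon=1/3$ and $\delta=-3$, which is VI. It remains to exclude $N\ge3$.

\medskip\noindent\textit{5. Reduction to $(N,M)=(3,1)$ or $N=M+1$.}
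Put $E=e^{\delta x}/(\varepsilon C)$ and $\theta=E\partial_E$. Then
\[
v=m\zeta+r,\qquad \zeta=\sum_j\zeta_jE^j=\binom nN^{-1}\frac{(E+1)^n}{E^M},\qquad r=\sum_{i=0}^Mr_iE^{-i},
\]
with $r_0=a-m$. Use the time $\delta^3t$, and put $\hat Q=Q/\delta^2$, $\hat B=B/\delta^2$, $\hat\mu=\mu/\delta$ and $q_{i,j}=q(i\delta,j\delta)/\delta^2$. At fixed $E$ the equation is
\begin{equation}\label{mov}
v_t=\theta\hat Q(v)+\hat\mu\theta^2v-s\theta v,\qquad s=-C'/C .
\end{equation}
Its positive powers give, for $1\le j\le N$,
\begin{equation}\label{S}
\frac{m'}m+sj=S_j,\qquad S_j=\hat\mu j^2+j\sum_iq_{j+i,-i}\frac{\zeta_{j+i}}{\zeta_j}\,r_i .
\end{equation}
Here $S_{N-i}$ involves only $r_0,\dots,r_i$, and the coefficient of $r_i$ is nonzero. If $m$ were constant, then $s$ and all $r_i$ would be constant, and $v$ would be a travelling wave. So $m'\not\equiv0$.

Consider the Laurent polynomial
\[
\theta\hat B(m\zeta,r)+m(\hat\mu\theta^2-s\theta)\zeta-m'\zeta .
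\]
It is divisible by $(E+1)^{n-3}$, has no positive powers, and has constant term $-m'\ne0$. Since $q_{-M,-M}=q_{-M,1-M}=0$, it has no power below $-\max(M,2M-2)$. Therefore $n-3\le\max(M,2M-2)$. This leaves $(N,M)=(3,1)$ and $N=M+1\ge3$.

\medskip\noindent\textit{6. Exclusion of these cases.}
The requirement that $S_j$ be affine in $j$ confines $v$ to an affine space $\Pi$. A point of $\Pi$ is determined by $(m,r_1)$, and $s=S_N-S_{N-1}$ is an affine function on $\Pi$. So the right side of \eqref{mov} is a quadratic vector field $\mathcal X$ along $\Pi$. Let $\mathcal X_2$ be its homogeneous quadratic part.

There is a vector $w\ne0$ parallel to $\Pi$ with $\mathcal X_2(w)=\gamma w$. Indeed, if $\dim\Pi=2$ and $\mathcal X$ is everywhere tangent to $\Pi$, take a zero of the binary cubic $\det(w,\mathcal X_2(w))$. Otherwise the nonconstant trajectory lies on an irreducible algebraic curve, namely $\Pi$ or a component of the tangency locus. The field is tangent to this curve. Along a branch at infinity, the tangent and the position vector have the same limiting direction, and we take it as $w$.

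Write again $w=m\zeta+r$, now with $r_0=-m$, and compute $S_j$ with $\hat\mu=0$. Then $(m,r_1)\ne(0,0)$, the $S_j$ are affine in $j$ with some slope $s$, and
\begin{equation}\label{hom}
\theta\hat Q(w)=(\gamma+s\theta)w .
\end{equation}
If $m\ne0$, then $S_j=\gamma+sj$.

Let $(N,M)=(3,1)$. Then $S_3=18r_0$, $S_2=3r_0+6r_1$ and $S_1=4r_1-r_0$. So $11r_0=8r_1$, and we may take $r_0=8$, $r_1=11$. This gives $s=54$ and $\gamma=-18$, and the coefficient of $E^{-1}$ in $w$ is 9. But the power $E^{-1}$ in \eqref{hom} then requires $\gamma=s$, a contradiction.

Let $N=M+1$ with $M\ge2$. Suppose first that the coefficients of $w$ have the form $w_{-i}=h\rho^i\zeta_{-i}$, $1\le i\le M$, with $\rho\neq0$. From \eqref{qq} and \eqref{S}, with $n=2M+1$,
\begin{align*}
S_N&=-M(M+1)^2m,\qquad nS_{N-1}=M^2(M+1)\bigl[h\rho-2(M-1)m\bigr],\\
nS_{N-2}&=(M-1)\bigl[(M-1)h\rho^2+(2M^2-M+1)h\rho-(M+1)(M-2)(2M-1)m\bigr].
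\end{align*}
The second difference vanishes, so
\begin{equation}\label{sec}
(M-1)^2h\rho^2-(5M^2-2M+1)h\rho=2(M+1)(4M-1)m .
\end{equation}
In particular $h=0$ would give $w=0$, so $w$ has negative powers.

The argument of part 2 applies to \eqref{hom} at the negative vertex. It shows that $w$ does have the assumed form, unless $E^{-M}$ is its only negative power. In that case the power $E^{1-M}$ in \eqref{hom} gives $m=0$, and then $r_1=0$, which is impossible. So the form holds with $h\rho\ne0$.

The powers $E^{-M}$ and $E^{1-M}$ in \eqref{hom} give
\begin{gather*}
\gamma-sM=M^2(M-1)h,\\
n\bigl(\gamma-s(M-1)\bigr)=M(M-1)\bigl[2M(M-2)h-(M+1)m\rho\bigr].
\end{gather*}
Computing $s$ from $S_N-S_{N-1}$ and from these two equations, we find
\begin{equation}\label{slope}
-\frac{ns}M=(M+1)\bigl[(5M+1)m+Mh\rho\bigr]=(M-1)\bigl[5Mh+(M+1)m\rho\bigr].
\end{equation}
Put $\eta=(M-1)/(M+1)$ and $\tau=1/(M-1)$. If $m=0$, then \eqref{slope} gives $\rho=5\eta<5$, while \eqref{sec} gives $\rho>5$.

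If $m\ne0$, then $\gamma+sN=S_N$, so also $-ns/M=(M+1)^2m+M(M-1)h$. With \eqref{slope} this gives $4m=(\eta-\rho)h$ and $(1-\eta\rho)m=2\eta(1+\eta)h$. Eliminating $m$ here and in \eqref{sec}, we obtain
\[
\rho^2-(\eta+\eta^{-1})\rho-7-8\eta=0,\qquad \rho^2-\bigl(3+\tfrac52\tau+\tau^2\bigr)\rho-2-\tfrac32\tau=0 .
\]
Subtraction shows that a common root is positive, and that it equals $37/19$ for $M=2$ and $33/8$ for $M=3$. For $M\ge4$ the positive root of the second equation is at most $9/2$. But the positive root of the first exceeds $9/2$, because its left side at $\rho=9/2$ is
\[
\tfrac{53}4-\tfrac{25}2\eta-\tfrac92\eta^{-1}\le\tfrac{53}4-15<0 .
\]
This contradiction completes the proof.
\end{proof}

Thus a non-travelling quasipolynomial solution has at most four terms. There is no such bound for travelling waves. Let $\beta$ be irrational, $\mu\ne0$ and $N\ge2$, and take
\[
\delta=\frac1{1-2\varepsilon N},\quad \alpha=2N\delta(1+\varepsilon N\delta),\quad m=\frac{\mu}{N\delta(1-\varepsilon N)(1-2\varepsilon)},\quad a=\varepsilon Nm .
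\]
Then the right side of \eqref{one} is proportional to $j$, so $a+T$ is a travelling wave of degree $N$ in $e^{\delta x}$.

\section*{Conclusion.}

For an equation \eqref{pde} without a principal branch, the simplest equation need not be guessed. It can be computed, and it holds for every meromorphic solution. The proof gives no practical bound on its order and does not integrate it.

For the two equations of \cite{Ef}, the non-travelling solutions were determined explicitly in the stated classes, with no bound assumed on the order of the simplest equation. We have not classified arbitrary meromorphic solutions of \eqref{kdv} when $p_6=p_1+2p_5$, nor solutions of \eqref{ks} with poles or branch points.

\begin{thebibliography}{99}
\bibitem{WTC} J. Weiss, M. Tabor, G. Carnevale. The Painlev\'e property for partial differential equations. \emph{J. Math. Phys.}, 24:522--526, 1983.
\bibitem{GS} V.A. Galaktionov, S.R. Svirshchevskii. \emph{Exact Solutions and Invariant Subspaces of Nonlinear Partial Differential Equations in Mechanics and Physics}. Chapman \& Hall/CRC, 2007.
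\bibitem{Ma} W.-X. Ma. A refined invariant subspace method and applications to evolution equations. arXiv:1204.5518.
\bibitem{K05} N.A. Kudryashov. Simplest equation method to look for exact solutions of nonlinear differential equations. \emph{Chaos, Solitons and Fractals}, 24:1217--1231, 2005.
\bibitem{Ef} O.Yu. Efimova. The modified simplest equation method to look for exact solutions of nonlinear partial differential equations. arXiv:1011.4606.
\bibitem{KS14} N.A. Kudryashov, D.I. Sinelshchikov. Classical and nonclassical symmetries of nonlinear differential equation for describing waves in a liquid with gas bubbles. \emph{Model. Anal. Inform. Sist.}, 21(1):45--52, 2014.
\bibitem{Li} J. Li, G. Qu, J. Zhang, X. Ji. Invariant subspace and exact solutions to the generalized Kudryashov--Sinelshchikov equation. \emph{J. Partial Differ. Equ.}, 36(3), 2023.
\bibitem{Er} A. Eremenko. Meromorphic traveling wave solutions of the Kuramoto--Sivashinsky equation. \emph{J. Math. Phys. Anal. Geom.}, 2:278--286, 2006.
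\bibitem{MC} M. Musette, R. Conte. Analytic solitary waves of nonintegrable equations. \emph{Physica D}, 181:70--79, 2003.
\bibitem{CMNW} R. Conte, M. Musette, T.W. Ng, C. Wu. Methods for exact solutions of nonlinear ordinary differential equations. arXiv:2503.00834.
\bibitem{GD} I.M. Gel'fand, L.A. Dikii. Asymptotic behaviour of the resolvent of Sturm--Liouville equations and the algebra of the Korteweg--de Vries equations. \emph{Russian Math. Surveys}, 30(5):77--113, 1975.
\bibitem{Le} H. Levi. On the structure of differential polynomials and on their theory of ideals. \emph{Trans. Amer. Math. Soc.}, 51:532--568, 1942.
\bibitem{Ha} W.K. Hayman. \emph{Meromorphic Functions}. Clarendon Press, Oxford, 1964.
\bibitem{HW} R. Halburd, J. Wang. All admissible meromorphic solutions of Hayman's equation. arXiv:1411.1796.
\bibitem{Vi} A. Vitter. The lemma of the logarithmic derivative in several complex variables. \emph{Duke Math. J.}, 44:89--104, 1977.
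\bibitem{KS10} N.A. Kudryashov, D.I. Sinelshchikov. Nonlinear waves in liquids with gas bubbles with account of viscosity and heat transfer. \emph{Fluid Dynamics}, 45(1):96--112, 2010.
\end{thebibliography}
\end{document}
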